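\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\yes}{\text{YES}}
\newcommand{\no}{\text{NO}}

\title{A Zero-One Law for the Approximability of Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multi-action contract model, in which a principal pays an agent a share of a project's reward and the agent chooses any subset of $n$ costly actions. The optimal contract admits an FPTAS given a demand oracle. Without one, Ezra, Feldman and Schlesinger [2024] ruled out a constant approximation for submodular rewards and an $n^{-1/2+\eps}$-approximation for XOS rewards. We determine for which classes of instances approximation is possible.

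Our main result is a {\em zero-one law}. For every class that is closed under scaling, disjoint unions and the addition of additive functions, three statements are equivalent: the optimal contract has a polynomial time $n^{-1+\eps}$-approximation for some $\eps>0$; it has an FPTAS; and the agent's own optimization problem has an FPTAS. The reductions are black-box and allow non-additive costs. In particular, an $n^{-1+\eps}$-approximation is NP-hard already for weighted edge coverage in planar graphs of degree three, while budget-additive rewards admit an FPTAS with no demand oracle.

We then classify all {\em local} rewards, namely weighted sums of functions from a fixed finite list. Depending on the signs of the interactions in the list, the optimal contract is computable in polynomial time, or is NP-hard but has an FPTAS, or is NP-hard to approximate within $n^{-1+\eps}$. The middle case gives explicit coverage functions for which the agent's best response is a minimum cut computation and the optimal contract is nevertheless NP-hard.
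\end{abstract}

\section{Introduction}
Contract theory asks how to pay for work that cannot be monitored. In the principal-agent model \citep{holmstrom,grossman}, an agent takes a costly hidden action, and the principal sees only an outcome that depends on it. She commits to a payment for each outcome, anticipates the agent's response, and seeks the payment scheme that leaves her the most.

When the agent's options are combinatorial, finding this scheme becomes a computational problem. Its complexity has so far been established one class of instances at a time, with a separate algorithm or reduction for each class. In this work we give a single criterion for approximability that applies to all classes with a few natural closure properties.

\vspace{0.1in}
{\bf The multi-action setting.}
In the model of \citet{defk21}, the agent selects a subset $S$ of $n$ actions at cost $c(S)$, and the project succeeds with probability $f(S)$. A contract is a share $\alpha\in[0,1]$. The agent maximizes $\alpha f(S)-c(S)$, and the principal receives $(1-\alpha)f(S)$. With additive costs, the agent's problem is a {\em demand query} to $f$.

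Given demand queries, the optimal contract has an FPTAS for every $f$ \citep{defk21,defk25}. Demand queries are often intractable, however, and \citet{efs} asked what can be done without them. They showed that, unless P=NP, there is no constant approximation for coverage functions and no $n^{-1/2+\eps}$-approximation for XOS functions.

It is not clear a priori that the principal needs to solve the agent's problem. She outputs one number, and it is the agent who searches over sets. One might expect that a constant approximation to the demand, or at least a PTAS, would give her a reasonable contract. Something of this kind does happen in the multi-agent binary-action model, where submodular rewards admit a constant approximation with value queries alone \citep{defk23}. This raises two questions. For which classes can the optimal contract be approximated? And when the agent's problem is easy, can the exact problem still be hard on explicit inputs?

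\subsection{Our Results}

\paragraph{General classes.}
Call a class of instances {\em closed} if it contains the additive instances and is preserved by scaling $f$ or $c$, by adding an additive function to $f$ or $c$, and by disjoint unions. Weighted coverage, gross substitutes, submodular, XOS, subadditive and supermodular rewards all form closed classes. An {\em FPTAS for demand} finds a set $S$ whose surplus $f(S)-c(S)$ is within a factor $1-\delta$ of the maximum, in time polynomial in the input and $1/\delta$.

\vspace{0.1in}
\noindent {\bf Theorem (zero-one law):}
For every closed class, the following are equivalent: (a)~the optimal contract has a polynomial time $n^{-1+\eps}$-approximation for some $\eps>0$; (b)~demand has an FPTAS; (c)~the optimal contract has an FPTAS.
\vspace{0.1in}

Thus no closed class has a constant, logarithmic or $n^{-0.99}$ approximation threshold, and an algorithm achieving any of these ratios can be converted into one that answers demand queries almost exactly. The theorem holds both for explicit representations and for value oracles, and for arbitrary monotone costs.

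Results for specific classes now follow in a few lines. An $n^{-1+\eps}$-approximation is NP-hard for weighted edge coverage in planar graphs of maximum degree three. For submodular and XOS rewards this raises the hardness factors of \citet{efs}, respectively every constant and $n^{-1/2+\eps}$, to $n^{-1+\eps}$. The same hardness holds for sums of three gross substitutes functions, whereas sums of two have an FPTAS. In the positive direction, budget-additive rewards have an FPTAS although their demand queries are NP-hard.

\paragraph{Local rewards.}
Our second result also determines the complexity of the {\em exact} problem for a broad family of explicit rewards. Each action has one of finitely many sorts, such as ``design'' or ``testing.'' Fix a finite list $\Gamma$ of monotone functions, each taking a bounded number of actions of prescribed sorts. A $\Gamma$-reward is an additive function plus a weighted sum of applications of functions from $\Gamma$. We say that $\Gamma$ is {\em balanced} if the sorts split into two camps, so that complementarities occur only within a camp and substitution occurs only across camps.

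\vspace{0.1in}
\noindent {\bf Theorem (local rewards):}
For every $\Gamma$, with additive costs, one of the following holds.
\begin{enumerate}
\itemsep0em
\item $\Gamma$ exhibits no substitution, and the optimal contract is computable in polynomial time.
\item $\Gamma$ exhibits substitution and is balanced. The best response is computable in polynomial time and the optimal contract has an FPTAS, but computing it exactly is NP-hard.
\item $\Gamma$ is unbalanced, and an $n^{-1+\eps}$-approximation is NP-hard for every $\eps>0$.
\end{enumerate}

The first case is the known algorithm for supermodular rewards; the hardness statements are new. The second case includes edge coverage in bipartite graphs. \citet{dfg} pointed to hardness results that do not rest on the hardness of demand queries as a direction for the field. To our knowledge, this is the first natural, explicitly represented class with polynomial time demand queries for which the optimal contract is shown to be NP-hard.

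\paragraph{Scope.}
Our reductions use weights with polynomially many bits, so they do not subsume the constant-factor hardness of \citet{efs} for {\em unweighted} coverage. Approximation guarantees are deterministic or hold with probability at least $2/3$; we make no claim about guarantees in expectation. We do not settle the exact problem for the matching-based rewards of \citet{dfg}, which are not local in the sense above.

\subsection{Our Techniques}

\noindent {\bf From contracts to demand.}
It suffices to decide whether a given action $y$ belongs to a nearly optimal set. The difficulty is that the advantage of including $y$ may be tiny compared with the total surplus. Taking many copies of the instance does not seem to help, since it multiplies both.

We separate the two quantities using the fact that the principal can offer only one share. Adding the same large number to the reward and the cost of an action leaves the surplus unchanged, but postpones the action until $1-\alpha$ is very small. We postpone each copy to its own scale of $1-\alpha$, so that no contract collects the surplus of more than about three copies. We postpone the action $y$ of {\em all} copies to one common, much later scale. There the principal collects the advantage of $y$ once per copy. The scale of an approximately optimal contract therefore reveals the sign of this advantage. The idea of reading the answer from the location of the contract is due to \citet{efs}.

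\vspace{0.1in}
\noindent {\bf From demand to contracts.}
The reward that a contract induces is a slope of the agent's convex utility curve. We estimate these slopes on the geometric grid of \citet{defk21,defk25}, and show that approximate values of the curve suffice.

\vspace{0.1in}
\noindent {\bf Exact hardness with easy demand.}
We need exponentially many contracts with the same utility, as in the equal-revenue instances of \citet{drt} and \citet{dfgr}. A natural way to obtain them is to subtract the square of a linear function from the reward, but then demand becomes hard. We instead use two copies of every action and subtract a {\em product} of two linear functions, with its diagonal removed. The interactions are then bipartite, and suitable weights make the agent keep the two copies equal at the contracts that matter. A small perturbation favors the contracts that encode a vertex cover.

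\subsection{Related Work}

\paragraph{Multi-action settings.}
Exact polynomial time algorithms are known for gross substitutes \citep{defk21}, supermodular \citep{dfg,vuong} and ultra rewards \citep{fy}. \citet{baldwin} unify the bounds on the number of best responses that underlie these algorithms. \citet{defk21} prove NP-hardness of the exact problem for budget-additive rewards, where demand is hard as well. \citet{dfgr} prove that exact optimization for submodular rewards needs exponentially many queries even with a demand oracle; theirs is an information-theoretic bound. \citet{deng} study approximation for arbitrary costs, given an oracle for the agent's best response.

\paragraph{Multi-agent settings.}
The constant approximation of \citet{defk23}, together with the hardness result of \citet{efs} for the same model, shows that the zero-one law has no analogue for teams with binary actions. Our hardness results do carry over to the multi-agent multi-action model of \citet{defk25}, which contains ours. \citet{efms} show that supermodular rewards are inapproximable with two agents. Their reduction encodes subsets in a Cantor-like set of two-dimensional contracts, and the construction of Section~\ref{sec:exact} is related in spirit.

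\paragraph{Constraint satisfaction and parametric optimization.}
Classifying problems by a finite list of allowed functions is standard for valued constraint satisfaction \citep{cohen}, and the gadget in Lemma~\ref{lem:unbalanced} is of the kind used there. Balance of signed graphs is due to \citet{harary}. Parametric minimum cuts can have exponentially many breakpoints \citep{carstensen}, and minimizing a product of two linear functions over a polytope is NP-hard \citep{matsui}. Our exact hardness result builds on the same phenomena.

\section{Model and Preliminaries}\label{sec:model}

\subsection{The Multi-Action Setting}
An {\em instance} is a triple $I=(A,f,c)$, where $A$ is a set of $n$ actions and the reward $f$ and cost $c$ are monotone, rational-valued set functions with $f(\emptyset)=c(\emptyset)=0$. Multiplying $f$ and $c$ by the same constant changes nothing of substance, so we do not insist on $f\le 1$.

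Under a contract $\alpha\in[0,1]$, the agent chooses a set $S_\alpha$ that maximizes $\alpha f(S)-c(S)$, breaking ties toward larger $f(S)$. The principal's utility is $u_P(\alpha)=(1-\alpha)f(S_\alpha)$, and $\OPT=\max_\alpha u_P(\alpha)$. A contract $\alpha$ is a {\em $\rho$-approximation} if $u_P(\alpha)\ge\rho\cdot\OPT$. An algorithm has to output only $\alpha$, and not $S_\alpha$. We often write $\beta=1-\alpha$ for the principal's share.

The {\em surplus} of a set is $s(S)=f(S)-c(S)$, and $W(I)=\max_S s(S)\ge 0$. When $c$ is additive, attaining $W(I)$ is a demand query at prices $c$. An {\em FPTAS for demand} receives $I$ and $\delta\in(0,1)$, and returns $S$ with $s(S)\ge(1-\delta)W(I)$ in time polynomial in the input size and $1/\delta$.

\subsection{Closed Classes}
The {\em disjoint union} of two instances has the disjoint union of their actions, and its reward and cost are the sums of those of the two parts. A class $\C$ of instances is {\em closed} if it contains all instances with additive $f$ and $c$, and is preserved by:
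\begin{enumerate}
\itemsep0em
\item multiplying $f$ or $c$ by a positive rational;
\item adding a non-negative additive function to $f$ or to $c$;
\item taking disjoint unions.
\end{enumerate}

\paragraph{Computational model.}
We allow either of two access models. In the first, $f$ and $c$ are given by value oracles. In the second, they are given by a representation from which values can be computed, and on which the operations above (including a union of many instances) can be performed in polynomial time. In both, a common denominator of the values is known. After scaling, the values are integers between $0$ and some $M\ge2$, and polynomial time means polynomial in $n$, $\log M$ and the length of the representation, if any.

Our main result is the following. We prove (a)$\Rightarrow$(b) in Section~\ref{sec:down} and the remaining implications in Section~\ref{sec:up}.

\begin{theorem}\label{thm:law}
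For every closed class $\C$, the following are equivalent.
\begin{enumerate}
\itemsep0em
\item[(a)] For some $\eps>0$, a polynomial time algorithm finds an $n^{-1+\eps}$-approximation of the optimal contract on $\C$.
\item[(b)] There is an FPTAS for demand on $\C$.
\item[(c)] There is an FPTAS for the optimal contract on $\C$.
\end{enumerate}
The same holds for randomized algorithms that succeed with probability at least $2/3$.
\end{theorem}

\section{From Approximate Contracts to Approximate Demand}\label{sec:down}
In this section we assume (a), for a fixed $\eps\in(0,1)$, and derive (b). In Section~\ref{sec:test} we use the contract algorithm to test whether an action is worth taking. In Section~\ref{sec:search} we turn this test into an FPTAS.

\subsection{Testing a Single Action}\label{sec:test}
For an action $y$, define its {\em advantage} as
\[
D=\max_{S\ni y}s(S)-\max_{S\not\ni y}s(S).
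\]

\begin{lemma}\label{lem:test}
Given $I\in\C$, an action $y$, and rationals $U\ge W(I)$ and $0<\gamma\le U$, one call to the contract algorithm suffices to return $\yes$ if $D\ge\gamma$ and $\no$ if $D\le-\gamma$. The running time is polynomial in the input size and $U/\gamma$.
\end{lemma}

\begin{proof}
Increase $M$ if necessary so that $M\ge U$, and set
\[
m=\lceil 17nU/\gamma\rceil^{\lceil 1/\eps\rceil},\qquad N=mn+1,\qquad R_j=M(n+1)^j,\qquad Z=\frac{4N^2UR_{m+1}}{\gamma}.
\]
We build an instance with $N$ actions. It is the disjoint union of a {\em default} action, with reward $U$ and cost $0$, and of $m$ modified copies of $I$. Copy $j\in[m]$ has reward and cost
\[
f_j(S)=f(S)+R_j\,|S\setminus\{y\}|+Z\cdot\ind[y\in S],\qquad
c_j(S)=c(S)+R_j\,|S\setminus\{y\}|+Z\cdot\ind[y\in S].
\]
This instance belongs to $\C$, and its numbers have polynomially many bits. Let $\beta_0=U/Z$. We run the contract algorithm, and return $\yes$ exactly when the principal's share in its output is at most $\beta_0$.

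Fix a share $\beta$. The agent optimizes each copy separately, and his utility from a set $S$ in copy $j$ is $s(S)-\beta f_j(S)$. Let $S_j$ be his choice there. Comparing $S_j$ with the empty set gives
\begin{equation}\label{eq:cap}
\beta f_j(S_j)\le s(S_j)\le U.
\end{equation}
We also note that for every set $S$,
\begin{equation}\label{eq:size}
0\le f_j(S)-Z\cdot\ind[y\in S]\le M+nR_j\le R_{j+1}.
\end{equation}

\begin{claim}\label{cl:early}
If $\beta>\beta_0$, then $u_P(1-\beta)\le 4U$.
\end{claim}
\begin{proof}
Since $\beta Z>U$, Inequality~\eqref{eq:cap} implies that no $S_j$ contains $y$. The default action contributes at most $U$ to the principal, so we are done if all $S_j$ are empty. Otherwise, let $k$ be the largest index with $S_k\ne\emptyset$. By \eqref{eq:cap}, copy $k$ contributes at most $U$, and $\beta R_k\le\beta f_k(S_k)\le U$. By \eqref{eq:size}, the earlier copies contribute at most
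\[
\sum_{j<k}\beta R_{j+1}\le\beta R_k\left(1+\frac1{n+1}+\frac1{(n+1)^2}+\cdots\right)\le 2U.\qedhere
\]
\end{proof}

Now let $\theta=\beta_0R_{m+1}=\gamma/(4N^2)$. For $\beta\le\beta_0$, Inequality~\eqref{eq:size} shows that the agent's utility from $S$ in any copy lies between
\begin{equation}\label{eq:late}
s(S)-\beta Z\cdot\ind[y\in S]-\theta\qquad\text{and}\qquad s(S)-\beta Z\cdot\ind[y\in S].
\end{equation}

\paragraph{Case 1: $D\ge\gamma$.}
Take $\beta=\gamma/(2Z)\le\beta_0$. Since $\gamma/2+\theta<\gamma$, \eqref{eq:late} implies that every $S_j$ contains $y$. Hence $\OPT\ge m\beta Z=m\gamma/2$. We have $N^{1-\eps}\le 2nm^{1-\eps}$, so the contract returned by the algorithm has utility at least
\[
\frac{m\gamma}{2N^{1-\eps}}\ge\frac{m^{\eps}\gamma}{4n}>4U.
\]
By Claim~\ref{cl:early} its share is at most $\beta_0$, and we return $\yes$.

\paragraph{Case 2: $D\le-\gamma$.}
The contract $\alpha=0$ obtains the default action, so $\OPT\ge U$. Consider any $\beta\le\beta_0$. Since $\theta<\gamma$, \eqref{eq:late} implies that no $S_j$ contains $y$. Each copy, and also the default action, then contributes at most $\theta$. Thus
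\[
u_P(1-\beta)\le(m+1)\theta\le\frac{\gamma}{4N}<N^{-1+\eps}\cdot\OPT.
\]
The algorithm cannot return such a contract, and we return $\no$.
\end{proof}

\subsection{Using the Test to Approximate Demand}\label{sec:search}
We first obtain an additive guarantee.

\begin{lemma}\label{lem:additive}
Given $I\in\C$, a positive $U\ge W(I)$ and $\delta\in(0,1)$, one can find a set $S$ with $s(S)\ge W(I)-\delta U$ in time polynomial in the input size and $1/\delta$.
\end{lemma}
\begin{proof}
Let $W=W(I)$ and $\gamma=\delta U/n$. We accept or reject the actions $y_1,\dots,y_n$ in order. Let $V_k$ be the largest surplus of a set that agrees with the first $k$ decisions. We maintain $V_k\ge W-k\gamma$, which holds for $k=0$ and proves the lemma for $k=n$.

To decide on $y_k$, add $3U$ to the reward of every accepted action and to the cost of every rejected action. The resulting instance is in $\C$, and its maximum surplus is at most $(3n+1)U$. Apply Lemma~\ref{lem:test} to it, with this bound, the action $y_k$ and the gap $\gamma$. Accept $y_k$ if the answer is $\yes$, and reject it otherwise.

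Up to an additive constant, the modified surplus of $S$ is
\[
\tilde s(S)=s(S)-3U\cdot(\text{number of earlier decisions with which $S$ disagrees}).
\]
Its maximum is at least $V_{k-1}$. By the guarantee of the test, some set $S$ that agrees with the decision on $y_k$ satisfies $\tilde s(S)\ge V_{k-1}-\gamma\ge W-k\gamma\ge-U$. A set that disagrees with an earlier decision has $\tilde s\le W-3U\le-2U$. So $S$ agrees with all $k$ decisions, and $V_k\ge s(S)=\tilde s(S)\ge W-k\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}, (a)$\Rightarrow$(b)]
Scale the values to integers and start with $U=M\ge W(I)$. Apply Lemma~\ref{lem:additive} with accuracy $\delta/4$ to get a set $S$. If $s(S)\ge U/4$, return $S$. This is correct because
\[
s(S)\ge W(I)-\delta U/4\ge W(I)-\delta\, s(S)\ge(1-\delta)W(I).
\]
Otherwise $W(I)<U/4+\delta U/4\le U/2$, so we halve $U$ and repeat. If $U$ drops below $1$, then $W(I)=0$ by integrality, and we return $\emptyset$. There are $O(\log M)$ rounds. If the contract algorithm is randomized, we repeat each test and take the majority answer.
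\end{proof}

\section{From Approximate Demand to an FPTAS}\label{sec:up}
In this section we complete the proof of Theorem~\ref{thm:law}. Let $F(\alpha)=\max_S\{\alpha f(S)-c(S)\}$ be the agent's utility, so that $F(0)=0$ and $F(1)=W(I)$. Evaluating $S_\alpha$ at $\alpha'$ and $S_{\alpha'}$ at $\alpha$ gives, for $\alpha<\alpha'$,
\begin{equation}\label{eq:slope}
f(S_\alpha)\le\frac{F(\alpha')-F(\alpha)}{\alpha'-\alpha}\le f(S_{\alpha'}).
\end{equation}
We use the standard logarithmic bound on the gap between surplus and utility (cf.\ \citealp{drt}).

\begin{lemma}\label{lem:gap}
For an instance with integer values at most $M$, and $\ell=\lceil\log_2(2M)\rceil$, it holds that $W(I)/(2\ell)\le\OPT\le W(I)$.
\end{lemma}
\begin{proof}
The agent's utility is non-negative, so $u_P(\alpha)\le s(S_\alpha)\le W(I)$. For the lower bound we may assume $W(I)\ge1$. By \eqref{eq:slope}, for every $k\ge1$,
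\[
F(1-2^{-k})-F(1-2^{-k+1})\le u_P(1-2^{-k})\le\OPT.
\]
Summing over $k\le\ell$ gives $\ell\cdot\OPT\ge F(1-2^{-\ell})\ge W(I)-2^{-\ell}M\ge W(I)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}, (b)$\Rightarrow$(c)$\Rightarrow$(a)]
Fix a rational accuracy $\tau\in(0,1/4)$. If $W(I)=0$, every contract is optimal, so assume $W(I)\ge1$. By Lemma~\ref{lem:gap}, the principal's share $\beta^\star$ in an optimal contract is at least $\OPT/M\ge1/(2\ell M)$.

Let $\beta_k=(1-\tau)^k$ and $\alpha_k=1-\beta_k$ for $k=0,\dots,K$, where $K$ is the least integer with $\beta_{K-1}\le1/(2\ell M)$. For $k<K$, define the score
\[
\sigma_k=\beta_{k+1}\cdot\frac{F(\alpha_{k+1})-F(\alpha_k)}{\alpha_{k+1}-\alpha_k}=\frac{1-\tau}{\tau}\bigl(F(\alpha_{k+1})-F(\alpha_k)\bigr).
\]
By \eqref{eq:slope}, $u_P(\alpha_{k+1})\ge\sigma_k$ for every $k$. Moreover, for the least $k$ with $\beta_k\le\beta^\star$ we have $\beta_{k+1}\ge(1-\tau)^2\beta^\star$, and so
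\[
\sigma_k\ge\beta_{k+1}f(S_{\alpha_k})\ge(1-\tau)^2\OPT.
\]

For $\alpha>0$, the value $F(\alpha)$ is the maximum surplus of the instance $(A,\alpha f,c)\in\C$. The FPTAS for demand, with $\delta=\tau^2/(2\ell)$, underestimates it by at most $\delta W(I)\le\tau^2\OPT$. We therefore know every score up to an error of $\tau\cdot\OPT$. We return $\alpha_{k+1}$ for the $k$ with the largest estimated score. Its utility is at least $((1-\tau)^2-2\tau)\OPT\ge(1-4\tau)\OPT$. Since $K=O(\tau^{-1}\log M)$, this is an FPTAS. If the demand algorithm is randomized, we repeat each call and keep the best set.

Finally, (c) implies (a) with $\eps=1/2$: a $1/2$-approximation suffices for $n\ge4$, and smaller instances are solved by enumeration.
\end{proof}

Note that the implication (b)$\Rightarrow$(c) used only closure under scaling.

\section{Consequences for Specific Classes}\label{sec:classes}
Costs are additive from now on. An {\em edge coverage} reward is given by a graph whose vertices are the actions, with non-negative weights on vertices and edges. The value $f(S)$ is the weight of the vertices in $S$ plus the weight of the edges that touch $S$. It is a weighted coverage function, and hence submodular and XOS.

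\begin{corollary}\label{cor:planar}
For every $\eps>0$, unless P=NP, no polynomial time algorithm finds an $n^{-1+\eps}$-approximation of the optimal contract for edge coverage in planar graphs of maximum degree three.
\end{corollary}
\begin{proof}
The class is closed. Take a graph without isolated vertices, with edge weights $1$, vertex weights $0$ and costs $c_v=\deg(v)-1/2$. Then $s(S)$ is $|S|/2$ minus the number of edges inside $S$, so $W(I)$ is half the independence number. An FPTAS for demand, with $\delta<1/n$, would compute this number, which is NP-hard on these graphs \citep{gj}. The claim follows from Theorem~\ref{thm:law}.
\end{proof}

\begin{corollary}\label{cor:gs}
Suppose that $f$ is given as a sum of $k$ gross substitutes functions. For $k=2$, the optimal contract has an FPTAS. For $k=3$ and every $\eps>0$, an $n^{-1+\eps}$-approximation is NP-hard.
\end{corollary}
\begin{proof}
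Both classes are closed. For $k=2$, demand is a valuated matroid intersection problem and is solvable in polynomial time \citep{murota}. For $k=3$, let the actions be the triples of a three-dimensional matching instance, each of cost $5/2$. Let $f(S)$ be the number of covered points, which is a sum of three partition matroid rank functions. Dropping a triple that meets another chosen triple increases the surplus. Thus $W(I)$ is half the size of a maximum matching, and demand has no FPTAS unless P=NP \citep{karp}.
\end{proof}

\begin{corollary}\label{cor:budget}
For explicitly given budget-additive rewards $f(S)=\min\{B,\sum_{i\in S}w_i\}$, the optimal contract has an FPTAS.
\end{corollary}
\begin{proof}
The class is closed under scaling, so an FPTAS for demand suffices. We may assume $w_i\le B$. With $\pi_i=w_i-c_i$, we have $s(S)=\pi(S)-\max\{0,w(S)-B\}$. Discard the actions with $\pi_i\le0$; if none remain, return $\emptyset$. Otherwise $W(I)\ge\pi_{\max}=\max_i\pi_i$. Round each $\pi_i$ down to a multiple of $\delta\pi_{\max}/n$. For each rounded total, the knapsack dynamic program finds a set of minimum weight. The set found for the rounded total of an optimal set has surplus at least $W(I)-\delta\pi_{\max}$.
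\end{proof}

\section{A Classification of Local Rewards}\label{sec:local}
Fix a finite non-empty set of {\em sorts}. A {\em template} is a monotone function $\phi:\{0,1\}^k\to\mathbb{Q}_{\ge0}$ with $\phi(0,\dots,0)=0$, together with a sort for each argument. Let $\Gamma$ be a finite set of templates. In a {\em $\Gamma$-instance}, every action has a sort, the cost is additive, and the reward is listed explicitly as
\[
f(S)=\sum_{i\in S}v_i+\sum_{r}q_r\,\phi_r\bigl(\ind[i_{r,1}\in S],\dots,\ind[i_{r,k_r}\in S]\bigr).
\]
Here $v_i,q_r\ge0$, and each $\phi_r\in\Gamma$ is applied to distinct actions of the prescribed sorts. The $\Gamma$-instances form a closed class.

We associate with $\Gamma$ a signed graph on the sorts, which may have loops and parallel edges. For every template $\phi$, every two of its arguments, and every assignment $z$ to the other arguments, consider
\[
\Delta=\phi(1,1,z)-\phi(1,0,z)-\phi(0,1,z)+\phi(0,0,z).
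\]
If $\Delta\ne0$, we join the sorts of the two arguments by an edge with the sign of $\Delta$. Positive edges are complementarities and negative edges are substitutions. We call $\Gamma$ {\em balanced} if the sorts can be split into two camps so that positive edges stay within camps and negative edges go across. By \citet{harary}, this fails exactly when some closed walk has an odd number of negative edges.

\begin{theorem}\label{thm:local}
For every $\Gamma$, the following holds for $\Gamma$-instances.
\begin{enumerate}
\itemsep0em
\item If there is no negative edge, the optimal contract is computable in polynomial time.
\item If there is a negative edge and $\Gamma$ is balanced, then best responses are computable in polynomial time, the optimal contract has an FPTAS, and computing it exactly is NP-hard.
\item If $\Gamma$ is unbalanced, then for every $\eps>0$ no polynomial time algorithm finds an $n^{-1+\eps}$-approximation, unless P=NP.
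\end{enumerate}
\end{theorem}

With a single sort, every negative edge is a loop, and the theorem becomes a dichotomy: either all templates are supermodular or the problem is inapproximable.

Both hardness proofs extract a pairwise interaction from a template. Consider an edge of sign $\sigma\in\{\pm1\}$ that arises from $\phi$ and $z$, and two distinct actions of the corresponding sorts, with indicators $x$ and $x'$. Apply $\phi$ to them and to fresh auxiliary actions. Give an auxiliary action cost $0$ if $z$ sets it to $1$, and a cost larger than the total reward if $z$ sets it to $0$. By monotonicity, we may assume that the auxiliary actions are set to $z$ in every best response, and in a set of maximum surplus. Choosing the weight of the term appropriately, we thus add to the reward
\begin{equation}\label{eq:pair}
q\,(d_0+d_1x+d_2x'+\sigma xx'),
\end{equation}
where $q>0$ is ours to choose and $d_0,d_1,d_2\ge0$ are constants that depend only on the edge.

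\begin{lemma}\label{lem:unbalanced}
If $\Gamma$ is unbalanced, demand on $\Gamma$-instances has no FPTAS unless P=NP.
\end{lemma}
\begin{proof}
Using \eqref{eq:pair} with $q=2$, and adjusting linear terms through additive rewards and costs, we can add to the surplus a known constant minus $\ind[x\ne x']$ along a positive edge. Likewise, we can add a known constant minus $\ind[x=x']$ along a negative edge.

Fix a closed walk with an odd number of negative edges, and let $(V,E)$ be a Max-Cut instance. Create one action per vertex, of the sort at which the walk starts. For each $uv\in E$, join $u$ to $v$ by a path of the above penalties that follows the walk through fresh actions. The least penalty on this path is $0$ if exactly one of $u,v$ is chosen, and $1$ otherwise. Hence $W(I)$ is the size of a maximum cut plus a known constant, and $W(I)=O(|E|)$. An FPTAS for demand would estimate $W(I)$ with error less than $1$, and so solve Max-Cut.
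\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In case 1 the reward is supermodular, and for supermodular rewards with additive costs an optimal contract is computable in polynomial time \citep{dfg,vuong}. Case 3 follows from Lemma~\ref{lem:unbalanced} and Theorem~\ref{thm:law}.

In case 2, complement the indicators of all actions in one camp. All second differences of $\alpha f-c$ become non-negative, so this function can be maximized in polynomial time by submodular minimization \citep{gls}. Ties are resolved by maximizing at a slightly larger $\alpha$. This gives best responses, and hence an FPTAS. NP-hardness is Theorem~\ref{thm:exact} below.
\end{proof}

\section{Hardness of Exact Optimization for Balanced $\Gamma$}\label{sec:exact}
In this section we prove the remaining part of Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:exact}
If $\Gamma$ is balanced and has a negative edge, computing an optimal contract for $\Gamma$-instances is NP-hard. In particular, this holds for edge coverage in bipartite graphs.
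\end{theorem}

Edge coverage in bipartite graphs is the case of one template, the OR of two actions of different sorts. In general, we fix a negative edge and call its two sorts {\em left} and {\em right}.

We reduce from Vertex Cover. Let $(V,E)$ be a graph with $V=\{1,\dots,\nu\}$, and let $k\le\nu$ be the target size. In Section~\ref{sec:param} we define a parametric problem, in Section~\ref{sec:sep} we show that it detects a cover of size at most $k$, and in Section~\ref{sec:embed} we realize it as a contract instance.

\subsection{A Parametric Problem}\label{sec:param}
Let $\Lambda=|E|+2\nu+2$, $B=100\Lambda$, $\eta=1/(4\Lambda)$ and $\xi=\eta/100$. For each {\em digit} $j\in\{0,\dots,2\nu-1\}$, define
\[
w_j=B^{j^2},\qquad L_j=\sum_{i<j}w_i,\qquad g_j=w_j-L_j,\qquad G_j=g_j^2+\sum_{i<j}G_i,\qquad \kappa_j=\frac{w_j^2+G_j}{2}.
\]
We have $L_0=0$, and $L_j\le2w_{j-1}\le2w_j/B$ for $j\ge1$. By induction, $g_j^2\le G_j\le g_j^2+L_j^2\le w_j^2$. Therefore
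\begin{equation}\label{eq:kappa}
w_jg_j\le\kappa_j\le w_jg_j+L_j^2,\qquad\text{and}\qquad\kappa_0=1.
\end{equation}

Each digit has a left action $x_j$ and a right action $x'_j$; we identify actions with their indicators. Let $a=\sum_jw_jx_j$, $a'=\sum_jw_jx'_j$ and $u=(a+a')/2$. For a real parameter $t$, define
\[
\Psi_t(x,x')=2tu-\sum_{i\ne j}w_iw_j\,x_ix'_j-\sum_j\kappa_j(x_j+x'_j),
\]
where the middle sum is over ordered pairs. We use two facts about $\Psi_t$. First, raising $x_j$ from $0$ to $1$ changes it by
\begin{equation}\label{eq:marg}
w_j\Bigl(t-\sum_{i\ne j}w_ix'_i\Bigr)-\kappa_j,
\end{equation}
and symmetrically for $x'_j$. Second, when the two sides agree,
\begin{equation}\label{eq:diag}
\Psi_t(x,x)=2ta-a^2-\sum_jG_jx_j.
\end{equation}

Vertex $v$ is represented by digit $2v-1$, and digit $0$ tests the cover. For each $e\in E$ we add a right action $o_e$, and we define
\[
H(x,x',o)=\sum_{e=\{v,v'\}\in E}o_e\,(1-x_0-x_{2v-1}-x_{2v'-1})+x_0\Bigl(k+\frac12-\sum_{v\in V}x'_{2v-1}\Bigr)+x'_0.
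\]
Let $\bar H(x,x')=\max_oH(x,x',o)$. Its values lie in $[-\nu,\,|E|+\nu+2]$, so
\begin{equation}\label{eq:osc}
\text{any two values of $\eta\bar H$ differ by at most $\eta\Lambda=1/4$.}
\end{equation}
Suppose that $x$ and $x'$ agree on the odd digits and encode there a set $X\subseteq V$ that leaves $r(X)$ edges uncovered. Then raising $x_0$ changes $\bar H$ by
\begin{equation}\label{eq:test}
k+\tfrac12-|X|-r(X).
\end{equation}

Finally, let $\Phi_t=\Psi_t+\eta H$. A profile $(x,x',o)$ is {\em near-optimal at $t$} if it maximizes $\Phi_t$ up to an additive error of $\xi$. In that case, no change of $(x,x')$ increases $\Psi_t+\eta\bar H$ by more than $\xi$.

\subsection{Separating the Two Cases}\label{sec:sep}
The quantity $u-t$ will play the role of the principal's utility.

\begin{lemma}\label{lem:no}
If there is no vertex cover of size at most $k$, then for every $t\ge0$, every profile that is near-optimal at $t$ satisfies $u-t\le\eta/50$.
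\end{lemma}
\begin{proof}
If $x=x'=0$, then $u-t\le0$. We consider the other possibilities in turn.

\paragraph{Case 1: $x\ne x'$.}
Let $j$ be the highest digit on which they differ. The bounds we use are symmetric, so assume $x_j=1$ and $x'_j=0$. Dropping $x_j$ gains at most $\xi$. By \eqref{eq:marg}, \eqref{eq:osc} and \eqref{eq:kappa}, this gives $t\ge a'+g_j-(1/4+\xi)/w_j$. On the other hand, $u\le a'+(w_j+L_j)/2$. Hence
\[
t-u\ge\frac{w_j-3L_j}{2}-\frac{1/4+\xi}{w_j}>0.
\]

\paragraph{Case 2: $x=x'$, and the lowest non-zero digit is $j\ge1$.}
Obtain $x^-$ from $x$ by setting digit $j$ to $0$ and all lower digits to $1$. This decreases $a$ by $g_j$. By \eqref{eq:diag} and the definition of $G_j$,
\[
\Psi_t(x,x)-\Psi_t(x^-,x^-)=2tg_j-(2ag_j-g_j^2)-g_j^2=2g_j(t-a).
\]
By \eqref{eq:osc}, this is at least $-1/4-\xi\ge-1/2$. As $u=a$ and $g_j\ge B/2$, we get $u-t\le1/(2B)=\eta/50$.

\paragraph{Case 3: $x=x'$ and $x_0=1$.}
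Adding one endpoint of each uncovered edge to $X$ gives a cover, so $|X|+r(X)\ge k+1$, and \eqref{eq:test} is at most $-1/2$. By \eqref{eq:marg}, the marginal of $x_0$ in $\Psi_t$ is $t-(a-1)-1=t-u$. Since dropping $x_0$ gains at most $\xi$, we get $u-t\le\xi-\eta/2<0$.
\end{proof}

\begin{lemma}\label{lem:yes}
If there is a vertex cover of size at most $k$, then there is $t\in[0,\sum_jw_j]$ such that every profile that is near-optimal at $t$ satisfies $u-t=\eta/4$.
\end{lemma}
\begin{proof}
Let $x^\star$ encode the cover on the odd digits and equal $1$ on all even digits. Let $a^\star=\sum_jw_jx^\star_j$ and $t=a^\star-\eta/4$. We show that a near-optimal profile has $x=x'=x^\star$, going from the highest digit down.

Let $j\ge1$, and suppose that both $x$ and $x'$ agree with $x^\star$ above $j$. Let $p=\sum_{i<j}w_ix^\star_i$, so that $1\le p\le L_j$. By \eqref{eq:marg} and \eqref{eq:osc}, the marginal of either action of digit $j$ in $\Psi_t+\eta\bar H$ is within $1/4$ of
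\[
w_j\bigl(w_jx^\star_j+p-\eta/4-p'\bigr)-\kappa_j,
\]
where $p'\in[0,L_j]$ is the weight of the lower digits on the opposite side.

If $x^\star_j=0$, then by \eqref{eq:kappa} the marginal is at most $w_jL_j-w_jg_j+1/4<-\xi$, so neither action is taken.

If $x^\star_j=1$, then by \eqref{eq:kappa} the marginal is at least
\[
w_j(g_j+p-\eta/4)-w_jg_j-L_j^2-\tfrac14\ \ge\ \frac{w_jp}{2}-L_j^2-\tfrac14.
\]
We claim that $w_jp\ge4L_j^2$. For $j=1$ this says $B\ge4$. For $j\ge2$, one of $j-1$ and $j-2$ is even, so $p\ge w_{j-2}$, and $w_jw_{j-2}=B^2w_{j-1}^2\ge B^2L_j^2/4$. The marginal is therefore at least $3/4>\xi$, and both actions are taken.

It remains to consider digit $0$. Each of its actions has marginal $t-a^\star=-\eta/4$ in $\Psi_t$. In $\bar H$, the marginal of $x'_0$ is $1$, and that of $x_0$ is at least $1/2$ by \eqref{eq:test}. Both total marginals are at least $\eta/4>\xi$, so both actions are taken. Thus $u=a^\star=t+\eta/4$.
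\end{proof}

\subsection{Construction of the Contract Instance}\label{sec:embed}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $\Phi_t=2tu-Q-P$, where $P$ is linear and $Q$ is a non-negative combination of products of a left action and a right action. Let $T$ be $1+\sum_jw_j$ plus the sum of the absolute values of all coefficients of $Q$ and $P$. Let $K\ge1$ bound the constants $d_0,d_1,d_2$ in \eqref{eq:pair} for our negative edge, and set
\[
T'=KT(|E|+2),\qquad\zeta=\frac{\xi}{4TT'}.
\]

For each product in $Q$, with coefficient $q$, we add a term \eqref{eq:pair} with weight $\zeta q$. Together these terms contribute $\zeta(C-Q)$ to the reward, for a known constant $C\in[0,KT]$. They also contribute a linear term whose coefficients are at most $\zeta KT\le1/2$. Using additive rewards, we raise the linear coefficients to $w_j/2$ for $x_j$ and $x'_j$, and to $\zeta KT$ for $o_e$. We also add one more action $z$ that appears in no template. With $|o|=\sum_eo_e$ and $b=KT|o|+C-Q$, the reward and cost are
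\[
f=\frac{z}{2\zeta}+u+\zeta b,\qquad\qquad c=\frac{z}{4\zeta}+\frac u2+\frac\zeta2\bigl(KT|o|+P\bigr).
\]
All costs are non-negative, $|b|\le T'$, and all numbers have polynomially many bits.

Write a contract as $\alpha=1/2+\zeta t$. The agent's utility is
\[
\alpha f-c=\frac{tz}{2}+\frac{\zeta}{2}\bigl(\Phi_t+C+2\zeta tb\bigr).
\]
For $t<0$ he does not take $z$, and $u_P(\alpha)\le T<1/(4\zeta)$. For $t\ge0$ he takes $z$, and
\[
u_P(\alpha)=\frac1{4\zeta}+\frac{u-t}{2}+\frac{\zeta b}{2}-\zeta t(u+\zeta b).
\]
Here $u\le T-1$, and $u+\zeta b\ge0$ since it is the reward without $z$. So $u_P(\alpha)<1/(4\zeta)$ for $t>T$ as well.

For $0\le t\le T$ we have $|2\zeta tb|\le\xi/2$, so the agent's best response is near-optimal at $t$. In this range the last two terms of $u_P(\alpha)$ have total absolute value at most $3\zeta TT'\le\xi$. By Lemmas~\ref{lem:yes} and~\ref{lem:no},
\[
\OPT-\frac1{4\zeta}\quad\begin{cases}\ \ge\eta/8-\xi>\eta/10&\text{if there is a cover of size at most $k$,}\\ \ \le\eta/100+\xi<\eta/10&\text{otherwise.}\end{cases}
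\]
Since $\Gamma$ is balanced, the utility of a given contract is computable in polynomial time. An optimal contract therefore decides the Vertex Cover instance.
\end{proof}

\end{document}
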